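\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\nH}{\nabla_{\mathcal{H}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
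\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\title[Weighted sub-Laplacians on Stratified Groups]{Weighted sub-Laplacians on Stratified Groups: Essential Spectrum and Eigenvalue Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\section*{Abstract}
Let $N$ be a smooth homogeneous norm on a non-commutative stratified group $G$, and let $\Lc^{w_\alpha}$ be the sub-Laplacian associated with the weight $w_\alpha=e^{-N^\alpha}$. For the Kaplan norm on a M\'etivier group, Bruno and Calzi showed that its spectrum is purely discrete exactly when $\alpha>2$. We prove, for every $G$ and $N$, that $\Lc^{w_\alpha}$ is essentially self-adjoint on $C_c^\infty$ for all $\alpha>0$, that its spectrum is $[0,\infty)$ if $\alpha<2$, and that its essential spectrum is an explicit half-line if $\alpha=2$. For $\alpha>2$ we find the leading term of the eigenvalue counting function, for every $N$ on every group of step two. For the Kaplan norm on a M\'etivier group there are three regimes, and we compute the constant in each. We also obtain eigenvalue asymptotics in arbitrary step, under a geometric condition on $N$ which cannot be omitted.
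\end{small}

\section{Introduction and preliminary results}\label{sec:intro}

Consider a non-commutative stratified group $G$ of homogeneous dimension $Q$, and a homogeneous norm $N$ on it. For $\alpha>0$, the weight $w_\alpha=e^{-N^\alpha}$ gives rise to the Dirichlet form
\[
f\mapsto\int_G\abs{\nH f(y)}^2w_\alpha(y)\,dy
\]
and to its generator $\Lc^{w_\alpha}$, a positive self-adjoint operator on $L^2(w_\alpha)$. These operators are sub-Riemannian relatives of the Ornstein--Uhlenbeck operator. They differ from their Euclidean models because the horizontal gradient of a smooth norm must vanish somewhere, so that the confining drift is absent along certain curves going to infinity.

Inglis~\cite{Inglis} proved that on an H-type group the spectrum of $\Lc^{w_\alpha}$ is discrete for the Carnot--Carath\'eodory norm when $\alpha>1$, and not discrete for the Kaplan norm when $1<\alpha<2$. Bruno and Calzi~\cite{BC1} settled a conjecture of his by showing that, for the Kaplan norm on any M\'etivier group, the spectrum is purely discrete if and only if $\alpha>2$. They also proved essential self-adjointness on $C_c^\infty$ for $\alpha\ge1$. Later work has given general criteria for discreteness~\cite{BC2}, spectral gaps for special norms and large $\alpha$~\cite{BDZ,CFZ}, and super-Poincar\'e inequalities for norms which behave like Kaplan's~\cite{Qiu1,Qiu2}. As far as we know, neither the essential spectrum for $\alpha\le2$ nor the asymptotics of the eigenvalues for $\alpha>2$ has been determined, even on the Heisenberg group.

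Our purpose is to determine both. Let $\Nc_\alpha(\lambda)$ be the number of eigenvalues of $\Lc^{w_\alpha}$ in $[0,\lambda]$, counted with multiplicity. For the Kaplan norm on a M\'etivier group with layers of dimensions $2n$ and $m$ and structure matrices $J_t$, we prove (Theorem~\ref{thm:metivier}) that the spectrum is $[0,\infty)$ if $\alpha<2$, that the essential spectrum is $[\min_{\abs{t}=1}\tr\abs{J_t},\infty)$ if $\alpha=2$, and that
\[
\Nc_\alpha(\lambda)\sim C_\alpha
\begin{cases}
\lambda^{m\alpha/(\alpha-2)}&\text{if }2<\alpha<2+m/n,\\
\lambda^{2n+m}\log\lambda&\text{if }\alpha=2+m/n,\\
\lambda^{(n+m)\alpha/(\alpha-1)}&\text{if }\alpha>2+m/n,
\end{cases}
\]
with explicit constants. Only the last line is a Weyl law of the classical kind. In the first one, most eigenfunctions concentrate along the centre of $G$.

These results extend as follows.
\begin{itemize}
\item For every smooth norm in every step, we prove essential self-adjointness for all $\alpha>0$ (Theorem~\ref{thm:esa}) and compute the essential spectrum for $\alpha\le2$ (Theorem~\ref{thm:ess}).
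\item For every smooth norm in step two and every $\alpha>2$, we give an asymptotic formula for $\Nc_\alpha$ (Theorem~\ref{thm:two}).
\item In arbitrary step we consider smooth norms with a \emph{descent property}. The norm given by the fundamental solution has it on every group. For such norms we find the exact threshold for discreteness and the order of growth of $\Nc_\alpha$. We obtain exact asymptotics if $\alpha$ is large or if $N$ is analytic (Theorem~\ref{thm:weyl}). Every group carries an analytic norm of this kind for which the threshold is $2$.
\item For the Carnot--Carath\'eodory norm, the classical Weyl law holds on every group and for every $\alpha>1$ (Theorem~\ref{thm:weyl}).
\end{itemize}
The descent property is automatic in step two and cannot be omitted in step three (Remark~\ref{rem:engel}).

The method is to compare $\Lc^{w_\alpha}$, near each point, with the operator in which $N^\alpha$ is replaced by its Taylor polynomial. Several ingredients have a history. The rescaling of spectral functions goes back to M\'etivier~\cite{Met}, and counting eigenvalues by means of a local length scale to Fefferman and Phong~\cite{Fef}. The descent property is a version of the condition that limiting polynomials have no local minimum, which Helffer, Nourrigat and Nier~\cite{HNo,HNi} use for Witten Laplacians on $\R^n$. The lower bounds of Section~\ref{sec:schr} are $U$-bounds in the sense of Hebisch and Zegarli\'nski~\cite{HZ}. Non-classical asymptotics for degenerate potentials on $\R^n$ were found by Robert, Simon and Solomyak~\cite{Rob,Sim,Sol}; see also~\cite{BL}. For Weyl laws with powers and logarithms on compact analytic sub-Riemannian manifolds, see~\cite{CHT}.

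After some preliminaries, we prove essential self-adjointness in Section~\ref{sec:esa}. Section~\ref{sec:schr} contains the lower bounds and a continuity lemma for spectral functions. Section~\ref{sec:ess} treats the essential spectrum and Section~\ref{sec:weyl} the eigenvalues in arbitrary step. In Section~\ref{sec:two} we specialize to two-step and M\'etivier groups.

\subsection{Preliminaries}
We refer to~\cite{BLU,Fol,FS} for analysis on stratified groups. We identify $G$ with its Lie algebra $\gf_1\oplus\dots\oplus\gf_\nu$. Here $\nu\ge2$, so that $Q\ge4$. Points are written $y=(x,t)$, with $x\in\gf_1=\R^{n_1}$ and $t$ in the sum of the other layers. The dilations are $\delta_r$, the identity is $e$, and $G^*=G\setminus\{e\}$. We write $B(y,r)$ for the closed balls of the Carnot--Carath\'eodory distance $d$.

Let $X_1,\dots,X_{n_1}$ be the left-invariant vector fields given by the standard basis of $\gf_1$. Put $\nH=(X_1,\dots,X_{n_1})$ and $\Lc=-\sum X_j^2$, and let $\nH^2\phi$ be the matrix whose $(j,k)$ entry is $X_kX_j\phi$. If $I$ is a word of length $\abs I$, then $X^I$ is the corresponding product of the $X_j$. The heat kernel of $\Lc$ is $p_h$. By homogeneity, $\Lc$ has spectrum $[0,\infty)$ and no eigenvalues, and the kernel of its spectral projection satisfies
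\begin{equation}\label{free}
\mathbf 1_{[0,\mu]}(\Lc)(e,e)=\frac{p_1(e)}{\Gamma(1+Q/2)}\,\mu^{Q/2}.
\end{equation}

A \emph{homogeneous norm} is a continuous function $N$, positive on $G^*$, such that $N\circ\delta_r=rN$. It is called \emph{smooth} or \emph{analytic} if it is so on $G^*$. On $S=\{N=1\}$ we use the measure $d\omega$ for which $dy=R^{Q-1}dR\,d\omega$ when $y=\delta_R\omega$. We always write $\Phi=N^\alpha$. The positive constants $c,C$, and those implicit in $\asymp$, may depend on $G$, $N$ and $\alpha$. The notation $f\sim g$ means that $f/g\to1$.

Let $\phi$ be a real continuous function and $w=e^{-\phi}$. Then $C_c^\infty$ is dense in the space $S^2_1(w)$ of all $f\in L^2(w)$ with $\nH f\in L^2(w)$, and $\Lc^w$ is the operator of the Dirichlet form $\norm{\nH f}^2_{L^2(w)}$ on this space. We let $H_\phi=w^{1/2}\Lc^ww^{-1/2}$, a self-adjoint operator on $L^2$. Where $\phi$ is smooth,
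\begin{equation}\label{schr}
H_\phi=\Lc+\tfrac14\abs{\nH\phi}^2-\tfrac12\tr\nH^2\phi .
\end{equation}
For $y\in G$ and $s>0$ put
\[
\phi_{y,s}(z)=\phi(y\,\delta_sz)-\phi(y).
\]
The unitary map $g\mapsto s^{Q/2}g(y\,\delta_s\,\cdot\,)$ carries $s^2H_\phi$ to $H_{\phi_{y,s}}$.

For every $L>0$ there is a smooth partition $\sum\chi_i^2=1$, subordinate to balls of radius $L$, such that $\sum\abs{\nH\chi_i}^2\le CL^{-2}$. It satisfies
\begin{equation}\label{ims}
\sum_i\norm{\nH(\chi_if)}^2_{L^2(w)}\le\norm{\nH f}^2_{L^2(w)}+CL^{-2}\norm f^2_{L^2(w)}.
\end{equation}
Since $S^2_1(w)$ embeds compactly in $L^2_\loc$, the usual localization argument gives Persson's formula (cf.~\cite{Per})
\begin{equation}\label{persson}
\inf\sigma_\ess(\Lc^w)=\sup_{\Kc\text{ compact}}\ \inf\bigl\{\norm{\nH f}^2_{L^2(w)}: f\in C_c^\infty(G\setminus\Kc),\ \norm f_{L^2(w)}=1\bigr\}.
\end{equation}

\begin{definition}
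Let $N$ be smooth. Its \emph{characteristic set} is $\Sigma=\{\omega\in S:\nH N(\omega)=0\}$. Its \emph{type} is the least integer $\kappa$ such that the functions $X^IN$, $1\le\abs I\le\kappa$, have no common zero on $S$.
\end{definition}

By homogeneity $dN$ never vanishes, so that $\kappa\le\nu$. Let $\Pc$ be the space of real polynomials of homogeneous degree at most $\kappa$ which vanish at $e$. For $y\in G^*$ let $P^y\in\Pc$ be the Taylor polynomial of $\Phi_{y,1}$, defined by $X^IP^y(e)=X^I\Phi(y)$ for $1\le\abs I\le\kappa$. Put
\[
P^{y,s}=P^y\circ\delta_s,\qquad \abs P=\max_{1\le\abs I\le\kappa}\abs{X^IP(e)}^{1/\abs I},\qquad M(y)=\abs{P^y}.
\]
Thus $\abs{P^{y,s}}=sM(y)$. The fact that $\Sigma\neq\emptyset$ in the next lemma goes back to~\cite{HZ}.

\begin{lemma}\label{lem:taylor}
Let $N$ be smooth.
\begin{itemize}
\item[(i)] $\int_S\abs{\nH N}^{-n_1}d\omega=\infty$. In particular $\Sigma\ne\emptyset$ and $\kappa\ge2$.
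\item[(ii)] If $rs\le cN(y)$ and $0\le\abs I\le\kappa$, then on $B(e,r)$
\[
\abs{X^I(\Phi_{y,s}-P^{y,s})}\le Cr^{\kappa+1-\abs I}s^{\kappa+1}N(y)^{\alpha-\kappa-1}.
\]
\item[(iii)] If $r\le cN(y)$, then $\osc_{B(y,r)}\Phi\asymp\max_{1\le\abs I\le\kappa}r^{\abs I}\abs{X^I\Phi(y)}\ge cr^\kappa N(y)^{\alpha-\kappa}$.
\item[(iv)] $M\ge cN^{\alpha/\kappa-1}$ on $\{N\ge1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $x\cdot\nH N(x,0)=N(x,0)$, so that $x\cdot\nH N(x,t)>0$ for $\abs x=1$ and $t$ small. By Brouwer's theorem, for every small $t\ne0$ the smooth map $\nH N(\cdot,t)$ has a zero in the open unit ball. Hence $\int_{\abs x\le1}\abs{\nH N(x,t)}^{-n_1}dx=\infty$. Since $\nH N$ is homogeneous of degree $0$, this gives (i).

The function $X^I(\Phi_{y,1}-P^y)$ vanishes at $e$ if $\abs I\le\kappa$, and is $O(N(y)^{\alpha-\kappa-1})$ on $B(e,cN(y))$ if $\abs I=\kappa+1$. Repeated integration along geodesics gives (ii).

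By compactness, $\max_{1\le\abs I\le\kappa}\abs{X^I\Phi}\ge c$ on $S$. By homogeneity, this gives (iv) and the last inequality in (iii). The maximum in (iii) is comparable with $\osc_{B(e,r)}P^y$, because all norms on $\Pc$ are equivalent. By (ii), the Taylor remainder is negligible in comparison when $r/N(y)$ is small.
\end{proof}

\section{Essential self-adjointness of weighted sub-Laplacians}\label{sec:esa}

Let $V_\alpha=\frac14\abs{\nH\Phi}^2+\frac12\Lc\Phi$. The following theorem removes the restriction $\alpha\ge1$ of~\cite{BC1}. It also answers the question, left open in~\cite[Section 4]{BC1}, whether $\Lc+V_\alpha$ is essentially self-adjoint when $\alpha<2$.

\begin{theorem}\label{thm:esa}
Let $N$ be smooth and $\alpha>0$. Then $C_c^\infty(G^*)$ is a core for $\Lc^{w_\alpha}$. Consequently, $\Lc^{w_\alpha}$ and $\Lc+V_\alpha$ are essentially self-adjoint on $C_c^\infty$, and their closures are unitarily equivalent.
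\end{theorem}

\begin{proof}
Write $w=w_\alpha$. Let $f\in L^2(w)$ be real and orthogonal to $(I+\Lc^w)C_c^\infty(G^*)$; we must show that $f=0$. Take a real $g\in C_c^\infty(G^*)$ and put $u=(I+\Lc^w)^{-1}g$, which is bounded by the Markov property. By hypoellipticity, $f$ and $u$ are smooth on $G^*$. Both solve
\[
\Lc h+\nH\Phi\cdot\nH h+h=0
\]
outside a compact subset of $G^*$. Testing this equation against $\zeta^2h$, where $\zeta$ is a cut-off function, gives $\norm{\zeta\nH h}_{L^2(w)}\le2\norm{h\nH\zeta}_{L^2(w)}$. Let $A_r=\{r\le N\le2r\}$ and $A'_r=\{r/2\le N\le4r\}$. Then, for all sufficiently small and all sufficiently large $r$,
\[
\norm{\nH h}_{L^2(A_r,w)}\le Cr^{-1}\norm h_{L^2(A_r',w)},\qquad h=f,u.
\]

Choose $\psi\in C_c^\infty(\{N<2\})$ equal to $1$ on $\{N\le1\}$, and let $\zeta=\psi\circ\delta_\eps-\psi\circ\delta_{1/\eps}$. For small $\eps$ we have $\zeta g=g$, and integration by parts gives
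\[
0=\int f\,(I+\Lc^w)(\zeta u)\,w=\int fgw+\int\nH\zeta\cdot(u\nH f-f\nH u)\,w .
\]
The last integral is bounded by the sum, over $r=\eps$ and $r=1/\eps$, of
\[
Cr^{-2}\norm f_{L^2(A'_r,w)}\norm u_{L^2(A'_r,w)}.
\]
This tends to $0$ as $r\to\infty$. It also tends to $0$ as $r\to0$, because $\norm u_{L^2(A'_r,w)}\le C\norm u_\infty r^{Q/2}$, $Q\ge4$ and $\norm f_{L^2(A'_r,w)}\to0$. Thus $\int fgw=0$ for all $g$, and $f=0$.

Finally, $\nH\Phi$ and $V_\alpha$ are $O(N^{\alpha-2})$ near $e$, hence in $L^2_\loc$. The two operators with domain $C_c^\infty$ are therefore symmetric extensions of their restrictions to $C_c^\infty(G^*)$. These restrictions are unitarily equivalent by~\eqref{schr}, and we have shown that they are essentially self-adjoint.
\end{proof}

\section{Schr\"odinger operators}\label{sec:schr}

\subsection{Lower bounds}
For a real square matrix $A$, put $\abs A=(A^TA)^{1/2}$ and
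\[
\beta(A)=\tfrac12(\tr\abs A-\tr A).
\]
Then $\beta(A)\ge0$, with equality if and only if $A$ is symmetric and positive semidefinite. For a smooth norm we define
\begin{equation}\label{Lambda}
\Lambda_N=2\min_{\omega\in\Sigma}\beta\bigl(\nH^2N(\omega)\bigr).
\end{equation}

\begin{lemma}\label{lem:U}
Let $w=e^{-\phi}$. Assume that $\phi$ and the real matrix field $U$ are smooth near the support of $f\in C_c^\infty$. Then $\int\abs{\nH f}^2w\ge\int W\abs f^2w$, where
\[
W=\tfrac14\bigl(\abs{\nH\phi}^2-\abs{U\nH\phi}^2\bigr)+\tfrac12\tr\bigl((U-I)\nH^2\phi\bigr)+\tfrac12\sum_{j,k}(X_jU_{jk})X_k\phi .
\]
In particular, $H_P\ge\beta(\nH^2P)$ for every real polynomial $P$ of homogeneous degree at most $2$.
\end{lemma}

\begin{proof}
Let $Y=\frac12(I-U)\nH\phi$. Expanding $\int\abs{\nH f-fY}^2w\ge0$ and integrating by parts, we get the inequality with $W=Y\cdot\nH\phi-\abs Y^2-\sum X_jY_j$, which is the stated function. For the last assertion, $A=\nH^2P$ is constant, and we take an orthogonal matrix $U$ with $UA=\abs A$.
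\end{proof}

\begin{definition}
A homogeneous norm $N$ has the \emph{descent property} if there are $C,r_0>0$ such that
\[
\osc_{B(\omega,2r)}N\le C\Bigl(N(\omega)-\min_{B(\omega,r)}N\Bigr)\qquad\text{for all }\omega\in S,\ 0<r\le r_0 .
\]
\end{definition}

\begin{proposition}\label{prop:examples}
The following norms have the descent property:
\begin{itemize}
\item[(i)] the Carnot--Carath\'eodory norm $d(e,\cdot)$;
\item[(ii)] the norm $\Theta^{1/(2-Q)}$, where $\Theta$ is the homogeneous fundamental solution of $\Lc$;
\item[(iii)] every smooth norm with $\Lambda_N>0$. Such a norm has type $2$.
\end{itemize}
In step two, $\Lambda_N>0$ for every smooth norm. In any step, $\Lambda_N>0$ for some analytic norm.
\end{proposition}

\begin{proof}
In case (i), the oscillation is at most $4r$, and $N$ decreases by $r$ along a geodesic directed towards $e$.

Suppose that a smooth $N$ fails the descent property. Then there are $\omega_j\to\omega$ in $S$ and $r_j\to0$ such that $o_j=\osc_{B(\omega_j,2r_j)}N$ exceeds $j(N(\omega_j)-\min_{B(\omega_j,r_j)}N)$. Apply Lemma~\ref{lem:taylor} with $\alpha=1$. It shows that $o_j\ge cr_j^\kappa$, and that a subsequence of $o_j^{-1}N_{\omega_j,r_j}$ converges locally uniformly, with two horizontal derivatives, to some $P\in\Pc$. We have $\osc_{B(e,2)}P=1$, and $P\ge0=P(e)$ on $B(e,1)$.

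In case (ii), $\Lc N=(1-Q)\abs{\nH N}^2/N$. Hence $\Lc(o_j^{-1}N_{\omega_j,r_j})=O(o_j)$ locally, and $\Lc P=0$. This contradicts the strong maximum principle.

In case (iii), $\nH^2N\ne0$ on $\Sigma$, so that $\kappa=2$. Since $e$ is a local minimum of $P$, we have $\nH P(e)=0$, and the non-zero matrix $\nH^2P=\lim r_j^2o_j^{-1}\nH^2N(\omega_j)$ is symmetric and positive semidefinite. The bounded sequence $r_j^2/o_j$ may then be assumed to have a positive limit. As $r_jo_j^{-1}\nH N(\omega_j)\to0$, we conclude that $\omega\in\Sigma$ and $\beta(\nH^2N(\omega))=0$, a contradiction.

In step two, if $\nH^2N$ were symmetric at a point of $\Sigma$, then all $X_jN$ and $[X_j,X_k]N$ would vanish there, and so would $dN$. Thus $\Lambda_N>0$.

In general, fix a homogeneous basis of right-invariant vector fields. Let $h_1,\dots,h_p$ be the functions obtained by applying at most $\nu$ of them to $\Theta$. They are $\Lc$-harmonic on $G^*$ and homogeneous of degrees $-b_i\le2-Q$. At a common zero of the $\nH h_i$, all derivatives of $\nH\Theta$ of order at most $\nu$ would vanish, and so would $d\Theta$. This is impossible by homogeneity. Therefore, with $b=\max b_i$, the positive function
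\[
u=\sum_i\bigl(h_i^2+\Theta^{2b_i/(Q-2)}\bigr)^{b/b_i}
\]
is homogeneous of degree $-2b$ and satisfies $\Lc u<0$ on $G^*$. The smooth norm $N=u^{-1/(2b)}$ then has $\tr\nH^2N<0$ wherever $\nH N=0$, so that $\Lambda_N>0$. This property is stable under $C^2$-small perturbations on the Euclidean unit sphere. Approximating $N$ there by a polynomial and extending by homogeneity, we obtain an analytic norm.
\end{proof}

For the Carnot--Carath\'eodory norm we agree that $\kappa=1$ and $M=N^{\alpha-1}$. In this case $\osc_{B(y,r)}\Phi\asymp rM(y)$ for $r\le N(y)/2$, which replaces Lemma~\ref{lem:taylor}\,(iii).

\begin{proposition}\label{prop:hardy}
Let $N$ be a smooth norm with the descent property, or the Carnot--Carath\'eodory norm, and let $w=w_\alpha$. There is a compact set $\Kc$ such that
\[
\int_{G\setminus\Kc}M^2\abs f^2w\le C\int_G\abs{\nH f}^2w+C\int_\Kc\abs f^2w\qquad\text{for all }f\in S^2_1(w).
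\]
\end{proposition}

\begin{proof}
We may assume that $f\in C_c^\infty$. Put $o(y,r)=\osc_{B(y,r)}\Phi$, and let $\rho(y)$ be the largest $r$ with $o(y,r)=1$. The function $\rho$ is positive and $1$-Lipschitz for $d$. By Lemma~\ref{lem:taylor}\,(iii), $\rho/N\to0$ and $\rho\asymp1/M$ at infinity, and
\begin{equation}\label{doubling}
cT\,o(y,r)\le o(y,Tr)\le CT^\kappa o(y,r)\qquad\text{if }T\ge1,\ Tr\le cN(y).
\end{equation}

Let $L$ be large, let $y$ lie outside a sufficiently large compact set $\Kc_L$, and put $B_y=B(y,2L\rho(y))$. If $u\in B_y$, then $o(u,L\rho(y))\le o(y,3L\rho(y))\le CL^\kappa$. By~\eqref{doubling} and the Lipschitz property,
\begin{equation}\label{slow}
L^{-\kappa}\rho(y)\le\rho(u)\le3L\rho(y),\qquad\abs{\Phi(u)-\Phi(y)}\le CL^\kappa\qquad(u\in B_y).
\end{equation}
The descent property passes from $N$ to $\Phi$ and, by homogeneity, to all balls $B(y,r)$ with $r\le cN(y)$. By~\eqref{doubling}, there is thus $z\in B(y,L\rho(y))$ with $\Phi(z)\le\Phi(y)-cL$.

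Let $D_y$ and $D'_y$ be the balls of radius $L^{-\kappa}\rho(y)$ centred at $y$ and $z$. They lie in $B_y$ and have the same measure, and $\Phi$ oscillates by at most $1$ on each. Comparing $f$ with its mean on $B_y$ by Jerison's Poincar\'e inequality~\cite{Jer}, we find
\[
\norm f_{L^2(D_y)}\le\norm f_{L^2(D'_y)}+CL\rho(y)\norm{\nH f}_{L^2(B_y)}.
\]
Inserting the weight gives
\[
\int_{D_y}\abs f^2w\le Ce^{-cL}\int_{B_y}\abs f^2w+C_L\,\rho(y)^2\int_{B_y}\abs{\nH f}^2w .
\]
We integrate this over $G\setminus\Kc_L$ against $\rho(y)^{-Q-2}dy$. If $d(y,u)\le\frac12L^{-\kappa}\rho(u)$, then $u\in D_y$ and $\rho(y)\le2\rho(u)$. If $u\in B_y$, then~\eqref{slow} holds and $d(y,u)\le2L^{\kappa+1}\rho(u)$. By Fubini's theorem there is a compact set $\Kc$, depending on $L$, such that
\[
cL^{-\kappa Q}\int_{G\setminus\Kc}\rho^{-2}\abs f^2w\le L^Ce^{-cL}\int_G\rho^{-2}\abs f^2w+C_L\int_G\abs{\nH f}^2w .
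\]
Here $c$ and $C$ do not depend on $L$. For large $L$, the part of the first integral on the right which lies outside $\Kc$ is absorbed by the left-hand side.
\end{proof}

\subsection{Spectral functions}
Let $F_0=\mathbf 1_{(-\infty,1]}$ and $F_1(\mu)=(1-\mu)_+$. Let $\phi$ be continuous, with $\phi(e)=0$ and $\abs\phi\le C_0$ on $B(e,1)$, and put $w=e^{-\phi}$. Every $u$ in the range of $F_0(\Lc^w)$ is continuous, and
\begin{equation}\label{holder}
\abs{u(e)}+\sup_{0<d(e,z)\le1/4}\frac{\abs{u(z)-u(e)}}{d(e,z)^\eta}\le C\norm u_{L^2(w)},
\end{equation}
where $C,\eta>0$ depend only on $G$ and $C_0$. Indeed, under volume doubling and the scale-invariant Poincar\'e inequality, the interior H\"older norm of a local weak solution of the heat equation is bounded by its $L^2$ norm~\cite{St2,St3}. Both hypotheses hold for the weight equal to $w$ on $B(e,1)$ and to $1$ elsewhere, with constants depending only on $G$ and $C_0$. It suffices to apply this result to the solution $e^{-h\Lc^w}u$, $\abs h<1$.

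For $\gamma=0,1$ we may therefore define $E_\gamma(\phi)$ as the squared norm of the functional $g\mapsto(F_\gamma(H_\phi)^{1/2}g)(e)$ on $L^2$. It is the value at $(e,e)$ of the kernel of $F_\gamma(H_\phi)$, and it is bounded in terms of $C_0$.

\begin{lemma}\label{lem:conv}
Let $\phi_j$ be real continuous functions which vanish at $e$ and converge locally uniformly to $\phi$.
\begin{itemize}
\item[(i)] $H_{\phi_j}\to H_\phi$ in the strong resolvent sense. In particular, if $\phi_j=\Phi_{y_j,1}$, then $\sigma(H_\phi)\subseteq\sigma(\Lc^{w_\alpha})$.
\item[(ii)] $E_1(\phi_j)\to E_1(\phi)$. If $1$ is not an eigenvalue of $H_\phi$, then also $E_0(\phi_j)\to E_0(\phi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w_j=e^{-\phi_j}$, $g\in C_c$ and $u_j=(\Lc^{w_j}-i)^{-1}(w_j^{-1/2}g)$. The norms of the $u_j$ in $S^2_1(w_j)$ are bounded. Any local weak limit $u$ of a subsequence belongs to $S^2_1(w)$, by lower semicontinuity, and satisfies
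\[
\int(\nH u\cdot\nH\psi-iu\psi)\,w=\int g\psi\,w^{1/2}\qquad(\psi\in C_c^\infty).
\]
By density, $u=(\Lc^w-i)^{-1}(w^{-1/2}g)$. Hence $(H_{\phi_j}-i)^{-1}\to(H_\phi-i)^{-1}$ weakly. The convergence is strong, because $\norm{(H-i)^{-1}g}^2=\operatorname{Im}((H-i)^{-1}g,g)$ for every self-adjoint $H$. The inclusion of spectra follows, since every $H_{\Phi_{y,1}}$ is unitarily equivalent to $\Lc^{w_\alpha}$ (see~\cite[Section VIII.7]{RS}).

Under the assumptions of (ii), it follows that $F_\gamma(H_{\phi_j})^{1/2}\to F_\gamma(H_\phi)^{1/2}$ strongly. Let $h_r=\mathbf 1_{B(e,r)}/\abs{B(e,r)}$. By~\eqref{holder},
\[
E_\gamma(\phi_j)^{1/2}=\norm{F_\gamma(H_{\phi_j})^{1/2}(e^{\phi_j/2}h_r)}_2+O(r^\eta)
\]
uniformly in $j$, and the same holds for $\phi$. Let first $j\to\infty$ and then $r\to0$.
\end{proof}

\section{The essential spectrum}\label{sec:ess}

\begin{theorem}\label{thm:ess}
Let $N$ be a smooth norm of type $\kappa$.
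\begin{itemize}
\item[(i)] If $0<\alpha<\kappa$, in particular if $0<\alpha<2$, then $\sigma(\Lc^{w_\alpha})=[0,\infty)$.
\item[(ii)] $\sigma_\ess(\Lc^{w_2})=[\Lambda_N,\infty)$, with $\Lambda_N$ as in~\eqref{Lambda}.
\item[(iii)] If $N$ has the descent property, then $\sigma_\ess(\Lc^{w_\kappa})=[\Lambda,\infty)$ for some $\Lambda\in(0,\infty)$, and $\Lc^{w_\alpha}$ has purely discrete spectrum if and only if $\alpha>\kappa$.
\end{itemize}
\end{theorem}

The absence of gaps comes from the following lemma.

\begin{lemma}\label{lem:halfline}
Let $P\in\Pc$, and assume that $\norm{\nH u}_2^2\le C((H_P+1)u,u)$ for all $u\in C_c^\infty$. Then $\sigma(H_P)$ is a half-line.
\end{lemma}

\begin{proof}
Fix $T\in\gf_\nu\setminus\{0\}$, and let $Z$ be the central subgroup $\exp(\R T)$. The components of $\nH P$ have degree less than $\nu$, so they are $Z$-invariant. The Fourier transform along $Z$ thus decomposes $H_P$ as a direct integral of operators $H(\tau)$, $\tau\in\R$. The form of $H(\tau)$ is $\int_{G/Z}\abs{\nH u+\frac12u\nH P}^2$, on functions with $Tu=i\tau u$. Let $b(\tau)=\min\sigma(H(\tau))$. It is enough to show that $b$ is continuous and tends to $\infty$ with $\abs\tau$, for then $\sigma(H_P)=[\min b,\infty)$ by~\cite[Theorem XIII.85]{RS}.

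Let $b_L(\tau)$ be the infimum of the Rayleigh quotient over the functions supported in some set $B(y,L)Z$. By the localization~\eqref{ims} on the stratified group $G/Z$, we have $b\le b_L\le b+CL^{-2}$. Let $\zeta$ be a linear function on $G$ with $T\zeta=1$, so that $\nH\zeta$ is $Z$-invariant. Multiplying test functions by $\exp(i(\tau'-\tau)\zeta(y^{-1}\,\cdot\,))$, we see that
\[
\abs{b_L(\tau)^{1/2}-b_L(\tau')^{1/2}}\le\abs{\tau-\tau'}\max_{B(e,L)}\abs{\nH\zeta}.
\]
Hence $b$ is a uniform limit of continuous functions.

If $Tu=i\tau u$, right translation by $z=\exp(\pi T/\tau)$ changes $u$ into $-u$. Integrating along a geodesic from $e$ to $z$, we get
\[
2\norm u_{L^2(G/Z)}\le d(e,z)\norm{\nH u}_{L^2(G/Z)}=C\abs\tau^{-1/\nu}\norm{\nH u}_{L^2(G/Z)}.
\]
The assumed inequality passes to the fibres, whose forms depend polynomially on $\tau$. Therefore $b(\tau)+1\ge c\abs\tau^{2/\nu}$.
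\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ess}]
(i) Choose $\omega_0\in S$ such that $X^IN(\omega_0)=0$ for $1\le\abs I<\kappa$. By Lemma~\ref{lem:taylor}\,(ii), $\Phi_{\delta_R\omega_0,1}=O(R^{\alpha-\kappa})$ locally uniformly as $R\to\infty$. Lemma~\ref{lem:conv} gives $[0,\infty)=\sigma(\Lc)\subseteq\sigma(\Lc^{w_\alpha})$.

\smallskip
(ii) Let $\omega\in\Sigma$ attain the minimum in~\eqref{Lambda}, and put $A=\nH^2\Phi(\omega)=2\nH^2N(\omega)$. As $R\to\infty$, $\Phi_{\delta_R\omega,1}$ converges locally uniformly to a polynomial $P$ with $\nH P(x,t)=Ax$. By Lemmas~\ref{lem:conv} and~\ref{lem:halfline}, the spectrum of
\[
H_P=\Lc+\tfrac14\abs{Ax}^2-\tfrac12\tr A
\]
is a half-line contained in $\sigma(\Lc^{w_2})$, hence in $\sigma_\ess(\Lc^{w_2})$. Take $0\neq v\in C_c^\infty(\R^{n_1})$ and $\psi\in C_c^\infty(G)$ with $\psi(e)=1$. As $\eps\to0$, the Rayleigh quotient of $v(x)\psi(\delta_\eps(x,t))$ for $H_P$ tends to that of $v$ for $-\Delta_x+\frac14\abs{Ax}^2-\frac12\tr A$. The spectrum of this oscillator begins at $\beta(A)=\Lambda_N$. Thus $[\Lambda_N,\infty)\subseteq\sigma_\ess(\Lc^{w_2})$.

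For the converse, let now $A$ denote the field $\nH^2\Phi$, which is homogeneous of degree $0$. Apply Lemma~\ref{lem:U} on $G^*$ with $U=(A^TA+\eps^2)^{-1/2}A^T$. We have $\sup\norm U<1$, $\abs{X_jU_{jk}}\le C_\eps/N$ and $\tr(UA)\ge\tr\abs A-n_1\eps$. Since $\nH\Phi=2N\nH N$,
\[
W\ge c_\eps N^2\abs{\nH N}^2-C_\eps N^{-2}+\beta(A)-n_1\eps .
\]
If $W$ stays bounded above along a sequence $\delta_{R_j}\omega_j$ with $R_j\to\infty$, then the $\omega_j$ accumulate only on $\Sigma$. Hence $\liminf_{y\to\infty}W(y)\ge\Lambda_N-n_1\eps$, and~\eqref{persson} concludes the proof of (ii).

\smallskip
(iii) By Proposition~\ref{prop:hardy}, Lemma~\ref{lem:taylor}\,(iv) and~\eqref{persson}, the bottom of the essential spectrum is infinite if $\alpha>\kappa$ and positive if $\alpha=\kappa$. Let $\alpha=\kappa$ and call this bottom $\Lambda$.

Suppose that $y_j\to\infty$ and that $M(y_j)$ is bounded. By Lemma~\ref{lem:taylor}\,(ii), a subsequence of $\Phi_{y_j,1}$ converges locally uniformly, with its horizontal gradient, to some $P\in\Pc$. Apply Proposition~\ref{prop:hardy} to the translates of a fixed $f\in C_c^\infty$ and pass to the limit. This gives $\int\abs{\nH P}^2\abs f^2e^{-P}\le C\int\abs{\nH f}^2e^{-P}$. With $u=fe^{-P/2}$ we obtain the hypothesis of Lemma~\ref{lem:halfline}. Thus $\sigma(H_P)$ is a half-line contained in $\sigma_\ess(\Lc^{w_\kappa})$. The choice $y_j=\delta_j\omega_0$ shows that $\Lambda<\infty$.

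Let $\eps>0$. By~\eqref{persson} and~\eqref{ims}, there are $L$ and test functions $f_j$ with Rayleigh quotients at most $\Lambda+\eps$, supported in balls of radius $L$ which go to infinity. By Proposition~\ref{prop:hardy} we can choose $y_j$ in the support of $f_j$ with $M(y_j)$ bounded. For the corresponding limit $P$, uniform convergence on $B(e,2L)$ gives $\min\sigma(H_P)\le\Lambda+\eps$. Hence $[\Lambda+\eps,\infty)\subseteq\sigma_\ess(\Lc^{w_\kappa})$ for every $\eps>0$.
\end{proof}

\begin{remark}\label{rem:engel}
The descent property cannot be omitted from (iii), nor from Theorem~\ref{thm:weyl} below. Realize the Engel group as $\R^4$, with $X_1=\partial_1$, $X_2=\partial_2+x_1\partial_3+\frac12x_1^2\partial_4$ and dilations of weights $1,1,2,3$. Given $\alpha>3$, choose a smooth norm with $\Phi=x_4^{\alpha/3}+x_1^2x_4^{(\alpha-2)/3}$ near $(0,0,0,1)$. Let $f=\chi(x_1,x_2,x_3)\,g((x_4-1)/h)$, where $\chi$ and $g$ are fixed bump functions at the origin with small supports. On the support of $f$,
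\[
e^{-\Phi/h}\asymp e^{-(1+x_1^2)/h},\qquad\abs{\nH f}\le C(1+x_1^2/h).
\]
So the Rayleigh quotient of $f$ for the weight $e^{-\Phi/h}$ stays bounded as $h\to0$. If $R^\alpha=1/h$, that of $f\circ\delta_{1/R}$ for $w_\alpha$ is $O(R^{-2})$. Thus $0\in\sigma_\ess(\Lc^{w_\alpha})$, although $\alpha>\kappa$.
\end{remark}

\section{Eigenvalue asymptotics on stratified groups}\label{sec:weyl}

For $\alpha>1$ put
\begin{equation}\label{K}
q=\frac Q{\alpha-1},\qquad K_\alpha=\frac{p_1(e)\,\Gamma(q/2)}{2(\alpha-1)\,\Gamma(1+\alpha q/2)}\Bigl(\frac2\alpha\Bigr)^q .
\end{equation}
Euler's beta integral shows that
\begin{equation}\label{Kint}
K_\alpha=\frac{p_1(e)}{\Gamma(1+Q/2)}\int_0^\infty\Bigl(1-\frac{\alpha^2}4R^{2\alpha-2}\Bigr)_+^{Q/2}R^{Q-1}\,dR .
\end{equation}

\begin{theorem}\label{thm:weyl}
Let $N$ be a smooth norm of type $\kappa$ with the descent property, and let $\alpha>\kappa$. The following hold as $\lambda\to\infty$.
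\begin{itemize}
\item[(i)] $\Nc_\alpha(\lambda)\asymp\lambda^{Q/2}\,\abs{\{M^2\le\lambda\}}$.
\item[(ii)] $\lambda^{-\alpha q/2}\Nc_\alpha(\lambda)\to K_\alpha\int_S\abs{\nH N}^{-q}\,d\omega$, whether this integral is finite or not.
\item[(iii)] If $N$ is analytic, then $\Nc_\alpha(\lambda)\sim C\lambda^a(\log\lambda)^b$ for some $C,a>0$ and some integer $b\ge0$.
\end{itemize}
For the Carnot--Carath\'eodory norm, {\rm(ii)} holds for every $\alpha>1$, and the limit is $K_\alpha Q\abs{B(e,1)}$.
\end{theorem}

\begin{remark}\label{rem:range}
For a smooth norm, the integral in (ii) is infinite if $\alpha\le1+Q/n_1$, by Lemma~\ref{lem:taylor}\,(i). It is finite if $\alpha>1+Q(\kappa-1)$. Indeed, at each point of $G^*$ some $X_jN$ vanishes to order at most $\kappa-1$, so that $\abs{X_jN}^{-q}$ is integrable nearby when $q<1/(\kappa-1)$. If the step is at least three, $N$ is not analytic and the integral diverges, we do not obtain an exact asymptotic formula, but only the order of growth (i).
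\end{remark}

Under the assumptions of the theorem, let $(u_j)$ be an orthonormal basis of eigenfunctions of $H_\Phi$, with eigenvalues $\lambda_j$. It exists also for the Carnot--Carath\'eodory norm, by Proposition~\ref{prop:hardy} and~\eqref{persson}. From now on $s=\lambda^{-1/2}\le1$. We put
\[
\Omega_s=\{sM\le1\},\qquad T_\gamma(s)=s^Q\sum_jF_\gamma(s^2\lambda_j),
\]
so that $\Nc_\alpha(\lambda)=s^{-Q}T_0(s)$. The sets $\Omega_s$ are bounded. Since $M(\delta_ry)\le r^{\alpha/\kappa-1}M(y)$ for $r\le1$,
\begin{equation}\label{volume}
\abs{\Omega_{s/L}}\le L^{Q\kappa/(\alpha-\kappa)}\abs{\Omega_s}\qquad(L\ge1).
\end{equation}

\begin{lemma}\label{lem:local}
Let $\gamma\in\{0,1\}$ and $L\ge1$. Then
\begin{equation}\label{sandwich}
(1-CL^{-2})\,T_\gamma(s)\le\int_{\Omega_{s/L}}E_\gamma(\Phi_{y,s})\,dy\le\int_GE_\gamma(\Phi_{y,s})\,dy=T_\gamma(s),
\end{equation}
and $E_\gamma(\Phi_{y,s})\le C_L$ on $\Omega_{s/L}$ for small $s$. If $N$ is smooth, then
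\begin{equation}\label{freeze}
\sup_{y\in\Omega_{s/L}}\abs{E_\gamma(\Phi_{y,s})-E_\gamma(P^{y,s})}\to0\qquad\text{as }s\to0,
\end{equation}
provided that either $\gamma=1$, or no $H_P$ with $P\in\Pc$ has the eigenvalue $1$.
\end{lemma}

\begin{proof}
By scaling, $E_\gamma(\Phi_{y,s})=s^Q\sum_jF_\gamma(s^2\lambda_j)\abs{u_j(y)}^2$. As $M$ is locally bounded, Proposition~\ref{prop:hardy} gives $\int M^2\abs{u_j}^2\le C(\lambda_j+1)$. So if $s^2\lambda_j\le1$, the integral of $\abs{u_j}^2$ outside $\Omega_{s/L}$ is at most $CL^{-2}$. This proves~\eqref{sandwich}.

Let $N$ be smooth and $y\in\Omega_{s/L}$. Then $P^{y,s}$ lies in the compact set $\{\abs P\le L\}$. If $N(y)\ge1$, Lemma~\ref{lem:taylor}\,(ii) and (iv) show that, on any fixed ball and for small $s$,
\[
\abs{\Phi_{y,s}-P^{y,s}}\le Cs\bigl(sN(y)^{\alpha/\kappa-1}\bigr)^\kappa\le CsL^\kappa .
\]
If $N(y)\le1$, both $\Phi_{y,s}$ and $P^{y,s}$ tend to $0$ on any fixed ball, uniformly in $y$. Hence, from any sequence with $s_j\to0$ and $y_j\in\Omega_{s_j/L}$, we can extract a subsequence along which $\Phi_{y_j,s_j}$ and $P^{y_j,s_j}$ have a common limit in $\Pc$. The bound $C_L$ now follows from~\eqref{holder}, and~\eqref{freeze} from Lemma~\ref{lem:conv}. For the Carnot--Carath\'eodory norm, the bound follows from~\eqref{holder} and the inequality $\abs{\Phi_{y,s}}\le\alpha s(N(y)+s)^{\alpha-1}$ on $B(e,1)$.
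\end{proof}

\begin{lemma}\label{lem:analytic}
Let $N$ be analytic and $\alpha>\kappa$. There are $a>0$ and an integer $b\ge0$ such that, for every non-negative $h\in C_c(\Pc)$, the limit
\[
\lim_{s\to0}s^a\abs{\log s}^{-b}\int_Gh(P^{y,s})\,dy
\]
exists and is finite. It is positive if $h=1$ on a sufficiently large ball.
\end{lemma}

\begin{proof}
Identify $P\in\Pc$ with the vector $(X^IP(e))_{1\le\abs I\le\kappa}$. For $y=\delta_R\omega$, the coordinates of $P^{y,s}$ are $s^{\abs I}R^{\alpha-\abs I}f_I(\omega)$, where $f_I$ is the restriction of $X^I\Phi$ to the compact connected analytic manifold $S$. We discard the $f_I$ which vanish identically. We also discard the region $R\le1$, which contributes $O(1)$.

We apply resolution of singularities~\cite{Hir,BM} to $\prod f_I$. It gives an analytic map from a compact manifold onto $S$, which is a diffeomorphism outside null sets, such that its Jacobian and the pull-backs of all the $f_I$ are locally monomials times non-vanishing functions. Take a finite partition of unity, each member of which is positive at the centre of its chart, and split the charts into orthants. Then $d\omega$ becomes a finite sum of measures $\chi(u)u^\theta du$ on $[0,1]^k$, $k=\dim S$, with $\chi\ge0$ continuous and $\chi(0)>0$. On each cube $f_I=u^{\gamma_I}g_I(u)$, with $g_I$ continuous and nowhere zero. Here $\theta$ and the $\gamma_I$ are multi-indices. It suffices to prove the statement for one cube, and then to take the lexicographically largest pair $(a,b)$.

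Put $R=e^{v_0}$, $u_i=e^{-v_i}$ and $s=e^{-T}$. The integral becomes
\begin{equation}\label{laplace}
\int_{[0,\infty)^{k+1}}h\Bigl(\bigl(g_I(u)\,e^{\ell_I(v)-\abs IT}\bigr)_I\Bigr)\chi(u)\,e^{\ell(v)}\,dv,
\end{equation}
where
\[
\ell(v)=Qv_0-\sum_{i\ge1}(\theta_i+1)v_i,\qquad\ell_I(v)=(\alpha-\abs I)v_0-\sum_{i\ge1}\gamma_{I,i}v_i .
\]
Consider the polyhedron $\Delta=\{v\in[0,\infty)^{k+1}:\ell_I(v)\le\abs I\text{ for all }I\}$. Since the $f_I$ have no common zero, some $\gamma_I$ is zero, and $v_0$ is bounded on $\Delta$. Hence $\ell$ tends to $-\infty$ at infinity in $\Delta$, and attains its maximum $a>0$ on a compact face $\Delta_0$. Let $b=\dim\Delta_0$. Writing the points of $\Delta$ in terms of its vertices and extreme rays, we see that
\begin{equation}\label{sharp}
a-\ell(v)\ge c\dist(v,\Delta_0)\qquad(v\in\Delta).
\end{equation}

Now write $v=Tp+z$, with $p$ in the affine hull of $\Delta_0$ and $z$ orthogonal to its direction. Then $e^{\ell(v)}dv=T^be^{aT}e^{\ell(z)}dp\,dz$. The integrand of~\eqref{laplace} vanishes unless $v\in(T+C_h)\Delta$. On this set, for $T\ge1$, \eqref{sharp} gives
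\[
\ell(z)\le C'_h-c\dist(v,T\Delta_0)\le C'_h-c'\bigl(\abs z+\dist(p,\Delta_0)\bigr),
\]
which provides an integrable majorant. Fix $(p,z)$ and let $T\to\infty$. If $p\notin\Delta_0$, then $p\notin\Delta$, and the integrand is eventually zero. If $p\in\Delta_0$, each of the quantities $u_i$ and $e^{\ell_I(v)-\abs IT}$ is constant or tends to $0$, and the condition $v\in[0,\infty)^{k+1}$ is monotone in $T$. By dominated convergence, \eqref{laplace} divided by $T^be^{aT}$ has a finite limit.

Finally, let $p$ lie in the relative interior of $\Delta_0$, and let $z$ be within distance $1$ of the orthogonal projection of $(L,\dots,L)$ on the $z$-space. If $p_i=0$, then $v_i$ vanishes on $\Delta_0$, and so $z_i\ge L-1$. For a fixed large $L$, the point $v$ is thus eventually in the orthant, $\chi(u)$ has a positive limit, and the argument of $h$ stays in a fixed bounded set. This proves the last assertion.
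\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
(i) Lemma~\ref{lem:local} with a large $L$ and~\eqref{volume} give $T_1(s)\le T_0(s)\le C\abs{\Omega_s}$. The function $E_1$ is continuous on $\Pc$, and $E_1(0)>0$ by~\eqref{free}. So $E_1\ge c$ on some set $\{\abs P\le\eps\}$. By Lemma~\ref{lem:local} and~\eqref{volume}, $T_1(s)\ge c\abs{\Omega_{s/\eps}}\ge c'\abs{\Omega_s}$ for small $s$. Thus
\begin{equation}\label{order}
T_0(s)\asymp T_1(s)\asymp\abs{\Omega_s}.
\end{equation}

(ii) Substitute $y=\delta_Rz$ with $R=s^{-1/(\alpha-1)}$, and put $h=R^{-\alpha}$. Then $\Phi_{y,s}=h^{-1}\Phi_{z,h}$, and
\[
\lambda^{-\alpha q/2}\Nc_\alpha(\lambda)=\int_GE_0(h^{-1}\Phi_{z,h})\,dz .
\]
As $h\to0$, $h^{-1}\Phi_{z,h}$ converges locally uniformly to the linear function $(x,t)\mapsto\nH\Phi(z)\cdot x$. For the Carnot--Carath\'eodory norm this holds for almost every $z$ by Pansu's differentiability theorem~\cite{Pan}, and $\abs{\nH N(z)}=1$ at such points. The limit operator $\Lc+\frac14\abs{\nH\Phi(z)}^2$ has no eigenvalues. By Lemma~\ref{lem:conv} and~\eqref{free}, the integrand tends almost everywhere to
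\[
\frac{p_1(e)}{\Gamma(1+Q/2)}\Bigl(1-\tfrac14\abs{\nH\Phi(z)}^2\Bigr)_+^{Q/2}.
\]
By~\eqref{Kint}, the integral of this function is $K_\alpha\int_S\abs{\nH N}^{-q}d\omega$. Fatou's lemma gives the lower bound.

Suppose now that the integral over $S$ is finite. If $y\in\Omega_{s/L}$, then $\abs{\nH\Phi(z)}=s\abs{\nH\Phi(y)}\le CL$. So $z$ lies in a set of finite measure which does not depend on $s$, and the integrand is at most $C_L$. Dominated convergence and~\eqref{sandwich} give the upper bound up to a factor $(1-CL^{-2})^{-1}$, and we let $L\to\infty$.

(iii) Put $g(s)=s^{-a}\abs{\log s}^b$, with $a,b$ as in Lemma~\ref{lem:analytic}. That lemma and~\eqref{volume} show that $\abs{\Omega_s}\asymp g(s)$. Choose $\chi_L\in C_c(\Pc)$ with $0\le\chi_L\le1$ and $\chi_L=1$ on $\{\abs P\le L\}$. By Lemma~\ref{lem:local},
\[
(1-CL^{-2})\,T_1(s)\le\int_G(\chi_LE_1)(P^{y,s})\,dy+o(g(s))\le T_1(s).
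\]
The middle term divided by $g(s)$ converges, by Lemma~\ref{lem:analytic}. As $L$ is arbitrary, $T_1(s)/g(s)$ has a limit, which is positive and finite by~\eqref{order}. Since $\int_0^\lambda\Nc_\alpha(\mu)\,d\mu=\lambda^{1+Q/2}T_1(\lambda^{-1/2})$ and $\Nc_\alpha$ is non-decreasing, the monotone density theorem gives $\Nc_\alpha(\lambda)\sim C\lambda^{(Q+a)/2}(\log\lambda)^b$.
\end{proof}

\section{Eigenvalue asymptotics on two-step and M\'etivier groups}\label{sec:two}

From now on $G$ has step two. We realize it as $\R^{n_1}\times\R^m$, with Lebesgue measure and
\[
X_j=\partial_{x_j}+\frac12\sum_{k=1}^m(J_{e_k}x)_j\,\partial_{t_k}.
\]
Here $t\mapsto J_t$ is an injective linear map into the skew-symmetric matrices, and $(e_k)$ is the standard basis of $\R^m$. By Proposition~\ref{prop:examples}, every smooth norm has type $2$ and the descent property. If $P\in\Pc$, $\xi=\nH P(e)$ and $A=\nH^2P$, then
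\begin{equation}\label{model}
H_P=\Lc+\tfrac14\abs{\xi+Ax}^2-\tfrac12\tr A .
\end{equation}
For $P=P^y$ we have $\xi=\nH\Phi(y)$ and $A=\nH^2\Phi(y)$.

\begin{theorem}\label{thm:two}
Let $N$ be any smooth norm on a group of step two, and let $\alpha>2$. Then, as $\lambda\to\infty$,
\[
\Nc_\alpha(\lambda)\sim\int_G\mathbf 1_{[0,\lambda]}(H_{P^y})(e,e)\,dy\asymp\lambda^{\alpha q/2}\int_S\bigl(\abs{\nH N}+\lambda^{-\alpha/(2\alpha-4)}\bigr)^{-q}\,d\omega .
\]
\end{theorem}

Since $1+Q/n_1>2$, Remark~\ref{rem:range} shows that for every such norm the classical Weyl law fails on a non-empty interval of exponents $\alpha>2$.

The group $G$ is a \emph{M\'etivier group} if $J_t$ is invertible for all $t\ne0$; then $n_1=2n$ is even. The \emph{Kaplan norm} is $N(x,t)=(\abs x^4+16\abs t^2)^{1/4}$. To state the result in this case, put
\[
\Jc(\tau,A)=\begin{pmatrix}J_\tau&-A^T/2\\A/2&0\end{pmatrix},\qquad A_t=\alpha(4\abs t)^{\alpha/2-1}J_{t/\abs t},
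\]
and let $\mu_1(t,\tau),\dots,\mu_{2n}(t,\tau)$ be the positive eigenvalues of the Hermitian matrix $i\Jc(\tau,A_t)$, for $t\ne0$ and $\tau\in\R^m$.

\begin{theorem}\label{thm:metivier}
Let $N$ be the Kaplan norm on a M\'etivier group, and let $q$ and $K_\alpha$ be as in~\eqref{K}. For every $\alpha>0$ the operator $\Lc^{w_\alpha}$ is essentially self-adjoint on $C_c^\infty$, and the following hold.
\begin{itemize}
\item[(i)] If $\alpha<2$, then $\sigma(\Lc^{w_\alpha})=[0,\infty)$.
\item[(ii)] If $\alpha=2$, then $\sigma_\ess(\Lc^{w_\alpha})=[\min_{\abs\theta=1}\tr\abs{J_\theta},\infty)$.
\item[(iii)] If $2<\alpha<2+m/n$, then $\Nc_\alpha(\lambda)\sim C_\alpha\lambda^{m\alpha/(\alpha-2)}$, where
\[
C_\alpha=\frac1{(2\pi)^m\,\Gamma\bigl(1+\frac{m\alpha}{\alpha-2}\bigr)}\int_{\R^m}\int_{\R^m}\frac{dt\,d\tau}{\prod_{j=1}^{2n}2\sinh\mu_j(t,\tau)}.
\]
\item[(iv)] If $\alpha=2+m/n$, then $\Nc_\alpha(\lambda)\sim C_\alpha\lambda^{2n+m}\log\lambda$, where
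\[
C_\alpha=K_\alpha\,\frac{2\pi^n(2n+m)}{4^m\,m\,(n-1)!}\int_{\abs\theta=1}\frac{d\theta}{\det J_\theta}.
\]
\item[(v)] If $\alpha>2+m/n$, then $\Nc_\alpha(\lambda)\sim C_\alpha\lambda^{(n+m)\alpha/(\alpha-1)}$, where $C_\alpha=K_\alpha\int_S\abs{\nH N}^{-q}d\omega$.
\end{itemize}
In each case $0<C_\alpha<\infty$. In {\rm(iv)}, $d\theta$ is the surface measure, or the counting measure if $m=1$.
\end{theorem}

We need two facts about the operators~\eqref{model}, both valid on every group of step two.

\begin{lemma}\label{lem:noeig}
No operator $H_P$, $P\in\Pc$, has eigenvalues. Consequently, $E_0$ is continuous on $\Pc$.
\end{lemma}

\begin{proof}
After a left translation, $\xi$ is orthogonal to the range of $A$. Up to an additive constant, the Fourier transform in $t$ then turns $H_P$ into the direct integral of
\[
H(\tau)=\sum_j\bigl(-i\partial_{x_j}+\tfrac12(J_\tau x)_j\bigr)^2+\sum_j\bigl(\tfrac12(Ax)_j\bigr)^2,\qquad\tau\in\R^m .
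\]
This is a sum of squares of $2n_1$ real linear forms in $(x,-i\partial_x)$, whose matrix of commutators is $i\Jc(\tau,A)$. Let $\mu_1(\tau),\dots,\mu_p(\tau)$ be the positive eigenvalues of this matrix. By the symplectic normal form of non-negative quadratic forms and metaplectic invariance~\cite[Sections 21.5 and 18.5]{Hor}, $H(\tau)$ is unitarily equivalent to
\[
\sum_{j\le p}\mu_j(\tau)(-\partial_{x_j}^2+x_j^2)+\sum_{p<j\le p+l}x_j^2
\]
for some $l\ge0$. Its eigenvalues, if there are any, are therefore of the form
\begin{equation}\label{levels}
\sum_{j\le p}(2k_j+1)\mu_j(\tau),\qquad k_j=0,1,2,\dots
\end{equation}

Fix $\tau\ne0$. For $r>0$ we have $\Jc(r\tau,A)=D\Jc(\tau,A)D$ with $D=\operatorname{diag}(r^{1/2}I,r^{-1/2}I)$, so the rank does not depend on $r$. By Rellich's theorem on analytic families of Hermitian matrices~\cite[Chapter II]{Kato}, the $\mu_j(r\tau)$ can be labelled so as to be analytic in $r>0$. Their sum tends to $\infty$ with $r$, because $J_\tau\ne0$. So each of the functions~\eqref{levels} is analytic and non-constant along the ray. A given number is thus an eigenvalue of $H(\tau)$ for at most countably many $\tau$ on each ray, hence for a null set of $\tau$. It is therefore not an eigenvalue of the direct integral. The last assertion follows from Lemma~\ref{lem:conv}.
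\end{proof}

\begin{lemma}\label{lem:decay}
Let $N$ be smooth and $\alpha>2$. Then $E_0(P^{y,s})\le Ce^{-csM(y)}$ for all $y\in G^*$ and $0<s\le1$.
\end{lemma}

\begin{proof}
Let $P=P^{y,s}$, so that $\xi=s\nH\Phi(y)$, $A=s^2\nH^2\Phi(y)$ and $sM(y)\asymp\abs\xi+\norm A^{1/2}$. Since $E_0$ is locally bounded on $\Pc$, we may assume that $N(y)\ge1$. We may also assume that $E_0(P)\ne0$, and then $\beta(A)\le1$ by Lemma~\ref{lem:U}. As $\Lambda_N>0$, the function $\beta(\nH^2\Phi)+\abs{\nH\Phi}$ is positive on $S$. By compactness and homogeneity,
\[
\norm A\le C\bigl(\beta(A)+s\abs\xi/N(y)\bigr)\le C(1+\abs\xi).
\]
It remains to show that $E_0(P)\le Ce^{-c\abs\xi}$ when $\abs\xi\ge1$ and $\norm A\le C_1\abs\xi$.

Let $h=1/\abs\xi$ and $W(x)=\frac14\abs{\xi+Ax}^2$, and let $k_h$ be the heat kernel of $\Lc+W$. We have $0\le k_h\le\sup p_h=Ch^{-Q/2}$. Hence
\[
E_0(P)\le e^{2h+h\tr A}\int_Gk_h(e,z)^2\,dz\le C\abs\xi^{Q/2}\int_Gk_h(e,z)\,dz .
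\]
By the Feynman--Kac formula, the last integral is the expectation of $\exp(-\int_0^hW(b_r)\,dr)$, where $b$ is the Brownian motion on $\R^{n_1}$ generated by $\Delta_x$ and started at $0$. We have $W\ge\abs\xi^2/16$ on $\{\abs x\le1/(2C_1)\}$, and $b$ leaves this ball before time $h$ with probability at most $Ce^{-c/h}$. The expectation is therefore at most $e^{-\abs\xi/16}+Ce^{-c\abs\xi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By scaling, $\mathbf 1_{[0,\lambda]}(H_{P^y})(e,e)=s^{-Q}E_0(P^{y,s})$. Lemma~\ref{lem:decay} and~\eqref{volume} give
\[
\int_{G\setminus\Omega_{s/L}}E_0(P^{y,s})\,dy\le C\sum_{k\ge0}e^{-c2^kL}\abs{\Omega_{s/(2^{k+1}L)}}\le CL^{-2}\abs{\Omega_s}.
\]
By Lemma~\ref{lem:noeig}, \eqref{freeze} holds with $\gamma=0$. Together with~\eqref{sandwich}, \eqref{volume} and~\eqref{order}, this shows that
\[
\limsup_{s\to0}\ \Bigl|1-\frac1{T_0(s)}\int_GE_0(P^{y,s})\,dy\Bigr|\le CL^{-2}
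\]
for every $L$. This proves the asymptotic formula.

Next, put $\eps=s^{\alpha/(\alpha-2)}$ and $g(\omega)=\abs{\nH N(\omega)}$. By homogeneity and Lemma~\ref{lem:taylor}\,(iv),
\begin{equation}\label{Mtwo}
1+M(\delta_R\omega)\asymp1+g(\omega)R^{\alpha-1}+R^{\alpha/2-1}.
\end{equation}
The last two terms are both at most $1/s$ exactly when $R\le(s\max(g(\omega),\eps))^{-1/(\alpha-1)}$. Hence $\abs{\Omega_s}\asymp s^{-q}\int_S(g+\eps)^{-q}d\omega$, and we conclude by~\eqref{order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metivier}]
We keep the notation $\eps$ and $g$ of the preceding proof. Differentiation gives
\begin{equation}\label{kaplan}
\nH N=N^{-3}\bigl(\abs x^2x+4J_tx\bigr),\qquad\abs{\nH N}\asymp\abs x/N .
\end{equation}
So $\Sigma=\{(0,\theta/4):\abs\theta=1\}$ and $\nH^2N(0,\theta/4)=J_\theta$. Essential self-adjointness, (i) and (ii) follow from Theorems~\ref{thm:esa} and~\ref{thm:ess}.

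The measure of $\{g\le r\}$ in $S$ equals $Q\abs{\{N\le1,\ \abs{\nH N}\le r\}}$. By~\eqref{kaplan}, $r^{-1}\abs{\nH N(rx,t)}\to(4\abs t)^{-1/2}\abs{J_{t/\abs t}x}$ as $r\to0$. Dominated convergence then gives
\begin{equation}\label{sublevel}
r^{-2n}\int_{g\le r}d\omega\to\sigma_0\coloneqq\frac{Q\pi^n}{n!}\int_{\abs t\le1/4}\frac{(4\abs t)^n}{\det J_{t/\abs t}}\,dt=\frac{2\pi^n}{4^m\,n!}\int_{\abs\theta=1}\frac{d\theta}{\det J_\theta}.
\end{equation}
Thus $\int_Sg^{-q}d\omega$ is finite exactly when $q<2n$, that is, when $\alpha>2+m/n$. Theorem~\ref{thm:weyl}\,(ii) gives (v).

\smallskip
To prove (iii), substitute $y=\delta_R(\eps x,t)$, with $R=s^{-2/(\alpha-2)}$, in Theorem~\ref{thm:two}. Then $s^{-Q}dy=\lambda^{m\alpha/(\alpha-2)}dx\,dt$. For $t\neq0$, as $s\to0$,
\[
s\nH\Phi(y)=\eps^{-1}\nH\Phi(\eps x,t)\to A_tx,\qquad s^2\nH^2\Phi(y)=\nH^2\Phi(\eps x,t)\to A_t .
\]
By Lemma~\ref{lem:noeig} and a left translation, $E_0(P^{y,s})$ tends to the diagonal value $\Pi_t(x)$, at the point $(x,0)$, of the kernel of $F_0(\Lc+\frac14\abs{A_t\,\cdot\,}^2)$. By Lemma~\ref{lem:decay}, \eqref{Mtwo} and~\eqref{kaplan}, it is dominated by
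\[
C\exp\bigl(-c\abs t^{\alpha/2-1}\abs x-c\abs t^{(\alpha-2)/4}\bigr),
\]
which is integrable because $n(\alpha-2)<m$. Hence $\lambda^{-m\alpha/(\alpha-2)}\Nc_\alpha(\lambda)\to C_\alpha\coloneqq\iint\Pi_t(x)\,dx\,dt<\infty$.

By Plancherel's theorem in the central variables, $\int\Pi_t(x)\,dx$ is $(2\pi)^{-m}$ times the integral over $\tau$ of the rank of $F_0(H(\tau))$, where $H(\tau)$ is as in Lemma~\ref{lem:noeig} with $A=A_t$. Since $A_t$ is invertible, $p=2n$, and the spectrum of $H(\tau)$ consists of the numbers~\eqref{levels}. Thus
\[
C_\alpha=(2\pi)^{-m}\sum_{k_1,\dots,k_{2n}\ge0}\Bigl|\Bigl\{(t,\tau):\sum_j(2k_j+1)\mu_j(t,\tau)\le1\Bigr\}\Bigr|>0 .
\]
The map $(t,\tau)\mapsto(r^{2/(\alpha-2)}t,r\tau)$ multiplies the $\mu_j$ by $r$ and volumes by $r^{m\alpha/(\alpha-2)}$. So each volume in the sum equals $\Gamma(1+\frac{m\alpha}{\alpha-2})^{-1}\iint e^{-\sum_j(2k_j+1)\mu_j}dt\,d\tau$. Summing the geometric series gives (iii).

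\smallskip
In case (iv) we have $q=2n$. By Theorem~\ref{thm:two},
\[
\Nc_\alpha(\lambda)\sim\lambda^{2n+m}\int_SI_s(\omega)\,d\omega,\qquad I_s(\omega)=s^q\int_0^\infty E_0(P^{\delta_R\omega,s})R^{Q-1}dR .
\]
Lemma~\ref{lem:decay} and~\eqref{Mtwo} give $I_s\le C\eps^{-2n}$. By~\eqref{sublevel}, for each fixed $L$ the set $\{g\le L\eps\}$ contributes $O(1)$ to the integral over $S$. On its complement, substitute $R=(sg(\omega))^{-1/(\alpha-1)}r$. The polynomial $P^{\delta_R\omega,s}$ then has
\[
\abs\xi=\alpha r^{\alpha-1},\qquad\norm A\le Cr^{\alpha-2}\bigl(\eps/g(\omega)\bigr)^{(\alpha-2)/(\alpha-1)} .
\]
The continuity of $E_0$, Lemma~\ref{lem:decay}, \eqref{free} and~\eqref{Kint} show, by dominated convergence, that $g(\omega)^{2n}I_s(\omega)\to K_\alpha$ along any sequence with $g(\omega)/\eps\to\infty$. Finally, by~\eqref{sublevel},
\[
\int_{g>L\eps}g^{-2n}d\omega\sim2n\sigma_0\log\frac1\eps=\frac{n(2n+m)}m\,\sigma_0\log\lambda .
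\]
Letting first $\lambda\to\infty$ and then $L\to\infty$, we obtain (iv).
\end{proof}

\begin{remark}
On an H-type group $J_\theta$ is orthogonal for $\abs\theta=1$. Then $\sigma_\ess(\Lc^{w_2})=[2n,\infty)$. The $\mu_j$ take the two values $\frac12(\varrho\pm\abs\tau)$, each $n$ times, where $\varrho^2=\abs\tau^2+\alpha^2(4\abs t)^{\alpha-2}$. So the product in (iii) is $(2\cosh\varrho-2\cosh\abs\tau)^n$. On the first Heisenberg group $p_1(e)=1/16$, the second threshold is $\alpha=3$, and
\[
\Nc_3(\lambda)\sim\frac\pi{288}\,\lambda^3\log\lambda .
\]
\end{remark}

\end{document}
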